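# Discrete constant mean curvature nets in space forms: a proof by reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko, Hertrich-Jeromin and Lukyanenko characterized the discrete principal nets of constant mixed area mean curvature in a space form as those with a Königs dual in a concentric quadric. We prove their theorem by symmetry. Along each edge the net and its dual are moved by the same reflection, so it suffices to decompose the dual at a single vertex.

**MSC 2020.** 53A70, 53A10, 53C42

**Keywords.** Königs dual; principal net; space form; constant mean curvature; mixed area; reflection.

## 1. Introduction

There are two natural ways to say that a quadrilateral net has constant mean curvature. One may ask for a distinguished companion of the net. In Euclidean space this is a Christoffel dual that lies on a sphere, cf [2], or keeps a constant distance from the net, cf [3] and [9, Sect 5]. Or one may move the net along a discrete normal field and read off a mean curvature from the change of area of each face, cf [12] and [4].

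In curved ambient spaces, constant mean curvature nets were defined in [8] by means of linear conserved quantities. Bobenko, Hertrich-Jeromin and Lukyanenko [1] then showed that the two elementary descriptions agree in every space form, once the companion may lie in any quadric concentric with the one that models the space form. A Lie geometric counterpart for linear Weingarten nets is given in [7, Thm 2.8], and a semi-discrete one in [6].

One implication of their theorem is quickly settled: if $s$ has mean curvature $H$ with respect to the normal $n$, then $n+Hs$ is a dual. The other has to produce a normal from a dual; in [7] the normal is part of the data. The proof in [1], the shortest known to us, proceeds by calculation. A discrete Leibniz rule shows that the inner product of net and dual is constant. A tangent field is written down in terms of this constant, its length is computed, and a formula for $H$ is derived. The field is then interpreted as a projection, separately for flat and for curved ambient spaces.

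In this note we replace these calculations by one observation: *parallel chords of concentric quadrics have the same perpendicular bisector*. A linear combination of the dual, the net and the vector defining the space form is therefore a unit normal everywhere as soon as it is one at a single vertex, and there it is found by splitting a vector into components. No formula for the normal, its length or the mean curvature is needed, and all signs of the ambient curvature are treated at once.

Reflections are familiar tools in this subject. Normals of circular nets are commonly propagated by reflecting in the bisectors of edges, cf [5] and [11], and connections built from reflections are used systematically in [10]. Closest to our argument is a remark following [1, Lemma 3.4], where, for spherical ambient geometry, the constant distance between net and dual is explained by a symmetric trapezoid. Our contribution is to let that symmetry carry the whole implication, in every space form.

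The results themselves are those of [1]: Thms 3.4 and 4.1 and Cor 5.1 below are their Thms 3.5 and 4.2 and Cor 5.1, with the degenerate cases made explicit. The proofs use linear algebra only and quote no earlier result.

## 2. Dual nets

For a map $f$ from $\mathbb Z^2$ to a real vector space we write $df_{ij}=f_j-f_i$ along an edge $(ij)$, and $\delta f_{ik}=f_k-f_i$ along a diagonal of a face $(ijkl)$. Let $s$ be such a map with planar faces, no three vertices of a face being collinear.

**2.1 Def.** *A map $f$ is* edge-parallel *to $s$ if $df_{ij}\in\mathbb R\,ds_{ij}$ on all edges. It is a* Königs dual *of $s$ if, in addition, $\delta f_{ik}\in\mathbb R\,\delta s_{jl}$ and $\delta f_{jl}\in\mathbb R\,\delta s_{ik}$ on all faces. The* mixed area *of $s$ and an edge-parallel map $f$ is*
$$A(s,f)_{ijkl}=\tfrac14\,(\delta s_{ik}\wedge\delta f_{jl}+\delta f_{ik}\wedge\delta s_{jl}).$$

The duals of $s$ form a vector space that contains the constant maps, and $s$ is called a *Königs net* if it has a non-constant dual. We recall two standard facts, cf [5, Thm 4.42] and [4, Sect 5], and include their proofs.

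**2.2 Lemma.** *(i) An edge-parallel map $f$ is a Königs dual of $s$ if and only if $A(s,f)\equiv0$. (ii) A non-constant dual has no vanishing edge.*

For (i), expanding both sides gives
$$\delta f_{ik}\wedge\delta s_{jl}-\delta s_{ik}\wedge\delta f_{jl}
=ds_{ij}\wedge df_{ij}-ds_{jk}\wedge df_{jk}+ds_{kl}\wedge df_{kl}-ds_{li}\wedge df_{li}.$$
The right side is zero, so the two summands of $A(s,f)$ are equal, and their sum vanishes exactly when both do.

For (ii), suppose that $f_i=f_j$. Then $df_{jk}=\delta f_{ik}$ is a multiple of each of the independent vectors $ds_{jk}$ and $\delta s_{jl}$, hence is zero. So vanishing spreads around the face, and from there to all faces.

Mean curvature has no meaning if all faces have area zero, so **we assume that $A(s,s)\not\equiv0$**. This removes only the self-dual case, which is also excluded in the proof of [1, Thm 3.5]. Indeed, if $A(s,s)\equiv0$ then $s$ is its own dual by (i). Any dual then agrees on one edge with some $as+\mathrm{const}$, hence everywhere by (ii).

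## 3. Constant mean curvature via reflections

Let $(\cdot,\cdot)$ be the inner product of Minkowski space $\mathbb R^{4,1}$, and fix a vector $q\neq0$.

**3.1 Def.** *The* space form *of curvature $\kappa=-(q,q)$ is $Q^3=Q^3_{1,0}$, and its* concentric quadrics *are*
$$Q^3_{r,t}=\{y\in\mathbb R^{4,1}\mid (y,q)=r,\ (y,y)=t\},\qquad r,t\in\mathbb R.$$

For $y\in Q^3$ the plane spanned by $y$ and $q$ has Gram determinant $-1$, whatever the value of $\kappa$. Hence the tangent space $T_yQ^3=\{y,q\}^\perp$ is positive definite and
$$\mathbb R^{4,1}=T_yQ^3\oplus\mathbb Ry\oplus\mathbb Rq.\tag{3.1}$$
Orthogonal null vectors of $\mathbb R^{4,1}$ are proportional, so distinct points $y,y'\in Q^3$ have $(y'-y,y'-y)=-2(y,y')\ne0$. Thus chords of $Q^3$ are never null, and no line meets $Q^3$ in three points.

From now on $s:\mathbb Z^2\to Q^3$ is a *principal net*: each face is planar and has four distinct vertices. The affine projections of Königs nets in the Möbius quadric, considered in [1], are nets of this kind.

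**3.2 Def.** *A* Gauss map *of $s$ is a field of unit vectors $n_i\in T_{s_i}Q^3$ that is edge-parallel to $s$. The pair $(s,n)$ has* constant mean curvature $H\in\mathbb R$ *if $A(s,n)=-H\,A(s,s)$ on all faces.*

Each edge $(ij)$ has a *mirror*: the reflection $R_{ij}$ of $\mathbb R^{4,1}$ that reverses $ds_{ij}$ and fixes its orthogonal complement. It fixes $q$, since $(s,q)$ is constant.

**3.3 Lemma.** *Let $f$ be edge-parallel to $s$, without vanishing edges, and let $(f,f)$ be constant. Then $R_{ij}f_i=f_j$ on every edge.*

Indeed, $f_j-f_i$ spans the same line as $ds_{ij}$, and $f_j+f_i$ is orthogonal to $f_j-f_i$. So $R_{ij}$ reverses the difference of $f_i$ and $f_j$ and fixes their sum.

**3.4 Thm.** *Let $s^*$ be a non-constant Königs dual of $s$ in a concentric quadric. Then $s$ has a Gauss map $n$ of constant mean curvature $H$, and*
$$s^*=\lambda\,(n+Hs)+\mu\,q\tag{3.2}$$
*with constants $\lambda>0$ and $\mu$.*

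To prove this, fix one vertex and use (3.1) to choose numbers $a,\mu$ so that
$$v:=s^*-a\,s-\mu\,q$$
is tangent to $Q^3$ at that vertex, of length $\lambda\ge0$, say. By Lemmas 2.2(ii) and 3.3, the isometry $R_{ij}$ takes $q,s_i,s^*_i$ to $q,s_j,s^*_j$, and hence takes $v_i$ to $v_j$. So $v$ is tangent and of length $\lambda$ at every vertex.

By linearity, $v$ is edge-parallel to $s$ and $A(s,v)=-a\,A(s,s)$. If $\lambda$ were zero we would have $v=0$, hence $a=0$, and $s^*=\mu q$ would be constant. Thus $n=v/\lambda$ is a Gauss map with constant mean curvature $H=a/\lambda$, which proves Thm 3.4.

## 4. Dual nets via constant mean curvature

For the converse we keep the argument of [1, Sect 4]. By a *$2$-sphere* we mean a totally umbilic surface $Q^3\cap z^\perp$, where $(z,z)=1$.

**4.1 Thm.** *If $(s,n)$ has constant mean curvature $H$, then $z=n+Hs$ is a Königs dual of $s$ in $Q^3_{H,1}$. It is non-constant unless $s$ lies on a $2$-sphere.*

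The map $z$ is edge-parallel to $s$ with $A(s,z)=0$, so it is a dual by Lemma 2.2(i). Since $n$ is a unit vector orthogonal to $s$ and $q$, we have $(z,q)=H$, $(z,z)=1$ and $(z,s)=0$. The last equation places $s$ on a $2$-sphere when $z$ is constant. This proves Thm 4.1.

Every principal net on a $2$-sphere $Q^3\cap z^\perp$ does have constant mean curvature: take $H=(z,q)$ and $n=z-Hs$, so that $dn=-H\,ds$. In [1] this case is not listed separately, and corresponds to a dual that has collapsed to a point. Arbitrary constant duals cannot be admitted in Thm 3.4, because every net has them.

## 5. The characterization in space forms

Sects 3 and 4 combine to give the main theorem of [1].

**5.1 Cor.** *A principal net $s$ in $Q^3$ has constant mean curvature with respect to some Gauss map if and only if it has a non-constant Königs dual $s^*$ in a concentric quadric, or lies on a $2$-sphere. Given $s^*$, such a Gauss map is the normalized orthogonal projection of $s^*-s$ to the tangent spaces of $Q^3$.*

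The last assertion is contained in (3.2), by which the tangential component of $s^*-s$ is $\lambda n$.

The metric relations of [1] now come as consequences of the theorem. Taking inner products of (3.2) with $s$, with $q$ and with itself, we find $(s,s^*)=\mu$, which is the constancy asserted in [1, Lemma 3.4], and $s^*\in Q^3_{r,t}$ with
$$r=\lambda H-\mu\kappa,\qquad t=\lambda^2+\mu\,(\lambda H+r),\qquad\text{so that}\qquad r^2+\kappa t=\lambda^2(H^2+\kappa).\tag{5.1}$$
These formulas hold for any real $\lambda$ and $\mu$. They tell us when the dual can be placed in the space form itself, cf [1, Sect 4 and Cor 5.2].

**5.2 Cor.** *Suppose that $s$ does not lie on a $2$-sphere. Then $s$ has a non-constant Königs dual in $Q^3$ if and only if it has constant mean curvature $H$, for some Gauss map, with $H^2+\kappa>0$. If $\kappa>0$, the inequality is automatic and there is an antipodal pair of such duals.*

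Necessity follows from Thm 3.4 and (5.1) with $(r,t)=(1,0)$. For sufficiency, choose $\lambda=\pm(H^2+\kappa)^{-1/2}$ with $\lambda H\ne-1$, and put $\mu=-\lambda^2/(1+\lambda H)$. Then (3.2) defines a non-constant dual by Thm 4.1, and (5.1) gives $(r,t)=(1,0)$. If $\kappa>0$, both signs are admissible and $\mu=(\lambda H-1)/\kappa$, so the midpoint of the two duals is the centre $-q/\kappa$ of $Q^3$.

**Example.** The discrete Clifford tori of [1, Sect 5] illustrate the proof of Thm 3.4. Let $(q,q)=-1$, identify $q^\perp$ with $\mathbb C^2$, fix $\alpha\in(0,\frac\pi2)$, and let $\varphi$ and $\psi$ be functions of the first and second coordinate of $\mathbb Z^2$, respectively, with increments in $(0,2\pi)$. Put
$$s=(e^{i\varphi}\cos\alpha,\ e^{i\psi}\sin\alpha)-q,\qquad s^*=(-e^{i\varphi}\cos\alpha,\ e^{i\psi}\sin\alpha)-q.$$
Both nets lie in $Q^3$ and have rectangular faces. Passing from $s$ to $s^*$ reverses one pair of sides of each face, which interchanges the directions of the diagonals, so $s^*$ is a dual. At any one vertex, the splitting (3.1) of $s^*$ has $a=-\cos2\alpha$ and a tangential part of length $\lambda=\sin2\alpha$. Hence $H=-\cot2\alpha$.
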